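\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{assumption}[thm]{Assumption}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dl}{{\#\delta}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{How much does a portion of spanning tree know about its domain of definition?}
\author{Claude}
\date{Autonomous unpublished manuscript}

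\begin{document}
\maketitle

\begin{abstract}
Bannier and Laslier proved that two planar wired uniform spanning trees, seen in a common subdomain, have a Radon--Nikodym derivative which is tight as the mesh goes to zero. We prove that this derivative is bounded, over all configurations and all boundary conditions. On $\Z^d$, $d\ge2$, for a box of radius $r$ inside a box of radius $R$, the logarithm of the best bound has order $(r/(R-r))^{d-1}$ in the whole range $1\le r<R$. On a general graph, such a bound is equivalent to a Harnack inequality. For the unoriented tree on $\Z^2$ we compute the scaling limit of the best constant. For dimers, the uniform bound is false.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how strongly the uniform spanning tree (UST) is affected by boundary conditions imposed at a distance. The question can be phrased as a test. A tree is sampled in one of two planar domains $D_1,D_2$, discretised with mesh $\delta$, and we are shown its restriction to a smaller region $U$. By this we mean the outgoing edges of the vertices of $U$, the tree being oriented towards its root. Let $\nu_1,\nu_2$ be the two possible laws of the observation.

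For wired trees in simply connected domains, Bannier and Laslier \cite[Theorem 1.1]{BL} proved that for every $\epsilon>0$ there is a $C(\epsilon)$ such that, for $\delta$ small enough,
\begin{equation}\label{eq:BL}
\nu_i\Big(\frac1{C(\epsilon)}\le\frac{d\nu_1}{d\nu_2}\le C(\epsilon)\Big)\ge1-\epsilon,\qquad i=1,2.
\end{equation}
This does not compare events whose probability vanishes with $\delta$, such as arm events, and the constant is not explicit. Our main result is that one can take $\epsilon=0$: no observation, however unlikely, is conclusive.

Below, a \emph{boundary condition} on $V$ is an arbitrary way of completing the graph outside $V$ (see Section \ref{sec:UST}). If $U,V$ are bounded simply connected domains with $\overline U\subset V$, let $\hat U\subset V$ be $\overline U$ with its holes filled. Let $q=q(U,V)\in(0,1)$ be such that $V\setminus\hat U$ is conformally equivalent to $\{q<|z|<1\}$.

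\begin{thm}\label{thm:main}
Let the graphs $G^\dl$ satisfy Assumption \ref{ass}, the crossing assumption of \cite{BL}. There exist $C,\alpha>0$, depending only on the crossing probability $p$, such that the following holds for all $U,V$ as above and all $\delta$ small enough. For any two boundary conditions on $V^\dl$, the laws $\nu_1,\nu_2$ of the restriction of the UST to $U$ have the same support, and everywhere on it
\[
\Big|\log\frac{d\nu_1}{d\nu_2}\Big|\le C\,\frac{q^\alpha}{1-q}.
\]
The threshold on $\delta$ does not depend on the boundary conditions.
\end{thm}

Taking for $V$ the component of $D_1\cap D_2$ that contains $U$ gives \eqref{eq:BL} with $\epsilon=0$. One then wants the optimal bound, and to know which hypotheses are really needed. The next two theorems answer these questions. Write $\Lambda_r=[-r,r]^d\cap\Z^d$, and call a boundary condition on $\Lambda_R$ \emph{local} if none of its exit edges or added edges ends in $\Lambda_{R-1}$. Wired and free conditions on larger sets are local.

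\begin{thm}\label{thm:Zd}
For each $d\ge2$ there exist $c,C>0$ such that the following holds for all integers $1\le r<R$, with $U=\Lambda_r$.
\begin{itemize}
\item[(i)] For any two local boundary conditions on $\Lambda_R$, the laws $\nu_1,\nu_2$ have the same support, on which
\[
\Big|\log\frac{d\nu_1}{d\nu_2}\Big|\le C\Big(\frac r{R-r}\Big)^{d-1}.
\]
\item[(ii)] There are two wired rectangular boxes containing $\Lambda_R$ and a configuration at which $\log\frac{d\nu_1}{d\nu_2}\ge c\big(\frac r{R-r}\big)^{d-1}$.
\end{itemize}
\end{thm}

Now let $U\subset V$ be finite sets of vertices in any weighted oriented graph. Let $\Theta=\Theta(U,V)$ be the least constant such that
\begin{equation}\label{eq:Theta}
\nu_1(F)\,\nu_2(F')\le\Theta\,\nu_1(F')\,\nu_2(F)
\end{equation}
for all configurations $F,F'$ in $U$ and all pairs of boundary conditions on $V$. Summing over $F'$ gives $\nu_1\le\Theta\nu_2$, and conversely a bound $C$ on all derivatives gives $\Theta\le C^2$. Consider the edges $e$ through which the random walk can leave $U$ for the last time before exiting $V$. Let $\eta_e$ be the law of the edge through which the walk exits $V$, when it starts with $e$ and is conditioned not to return to $U$. Let $\kappa$ be the least constant such that $\eta_e\le\kappa\,\eta_{e'}$ for all such $e,e'$.

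\begin{thm}\label{thm:criterion}
We always have $\Theta\le e^{4(\kappa-1)}$. If $U$ is strongly connected, then also $\Theta\ge\kappa$.
\end{thm}

Thus a uniform bound on the derivative is equivalent to a Harnack inequality across $V\setminus U$, and neither planarity nor reversibility plays any role.

Section \ref{sec:extensions} contains further results. Separated regions are independent up to constants (Corollary \ref{cor:mixing}). For the unoriented tree on $\delta\Z^2$, the optimal constant converges to
\[
\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1-q^{2n}}\Big)^4
\]
(Theorem \ref{thm:exact}). For the dimer model, where \eqref{eq:BL} also holds by \cite{BL}, the constant $C(\epsilon)$ must grow at least polynomially (Proposition \ref{prop:dimer}). We do not find the exact constant for the oriented tree, only the order of its logarithm, and we prove no upper bound on $C(\epsilon)$ for dimers.

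\smallskip

Let us recall the earlier work closest to ours. Harnack inequalities have been used for the local limit of the UST since Burton and Pemantle \cite{BP}; see also \cite{BvE} for their relation to one-endedness. Quantitative tail triviality was proved in \cite{BLPS} and extended to determinantal measures in \cite{Lyons}. Those estimates are additive. Multiplicative estimates are known for a single loop-erased walk \cite{Masson}. They are also known for stationary determinantal processes on $\Z$ whose kernel has spectrum away from $0$ and $1$ \cite{FLQ}, a condition that fails for the UST. Writing a change of domain as a determinant of harmonic measure operators is an established idea; see Dub\'edat \cite[Proposition 2.2]{Dub} and, for the exploration of a UST, Benoist and Dub\'edat \cite{BD}. Lemma \ref{lem:formula} is an identity of this kind.

The proof in \cite{BL} couples loop-erased walks, and discards the configurations on which the coupling fails. We use instead that conditioning on a configuration in $U$ replaces the walk by another Markov chain, which moves deterministically in $U$ and is unchanged elsewhere. The work lies in bounding the determinant uniformly over all such chains, using only harmonicity in $V\setminus U$. For this we adapt the splitting of Markov chains \cite{Num} to determinants.

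\medskip

Section \ref{sec:background} sets up the graphs and boundary conditions. Section \ref{sec:upper} proves the upper bounds in the three theorems, and Section \ref{sec:lower} proves the lower bounds. A reader who only wants \eqref{eq:BL} with $\epsilon=0$ needs only Sections \ref{sec:formula} and \ref{sec:thick}, together with the Harnack inequality.

\section{Assumptions and background}\label{sec:background}

\subsection{Graphs and random walk}

We write $\D(z,s)$ for the open disc with centre $z$ and radius $s$. The following is the part of the assumptions of \cite{BL} that we use.

\begin{assumption}\label{ass}
For each $\delta$, $G^\dl$ is a locally finite weighted oriented graph, embedded in the plane without crossings, whose random walk is irreducible. There exist $p,\delta_0>0$ such that the following holds for every $s\ge\delta/\delta_0$, every horizontal or vertical $3s\times s$ rectangle, and both directions. Started from any vertex within $s/4$ of the centre of the first square, the walk reaches a vertex within $s/4$ of the centre of the last square before leaving the rectangle with probability at least $p$.
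\end{assumption}

The next lemma is standard in this setting (see \cite{BLR,BL}).

\begin{lem}\label{lem:harnack}
There exist $C$ and $H=H(p)$ such that edges have diameter at most $C\delta$, every disc of radius $C\delta$ contains a vertex, and the following holds for $s\ge C\delta$. If $u$ is nonnegative on $\D(z,5s)$ and harmonic on $\D(z,4s)$, then $u(x)\le Hu(x')$ for all vertices $x,x'\in\D(z,s)$.
\end{lem}
\begin{proof}
Let $s$ be at least a large multiple of $\delta$. By concatenating crossings, the walk can reach any disc of radius $s$. Moreover, from any vertex of $\D(z,s)$ it has probability at least $1/H$ to draw a circuit around $\D(z,2s)$ before leaving $\D(z,3s)$. An edge with a point $z$ at distance more than $3s$ from both its ends would cross such a circuit, so edges have diameter $O(\delta)$.

By the maximum principle and irreducibility, there is a path from $x$ to the outside of $\D(z,4s)$ along which $u\ge u(x)$. Any circuit as above shares a vertex with this path. Optional stopping for the walk from $x'$ gives $u(x')\ge u(x)/H$.
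\end{proof}

On $\Z^d$ we use the following facts \cite[Sections 4.3, 4.4 and 6.3]{LL}. A nonnegative harmonic function $u$ on $\Lambda_R$ satisfies, for $x,x'\in\Lambda_{R/2}$,
\begin{equation}\label{eq:HZd}
c\,u(0)\le u(x)\le C\,u(0),\qquad|u(x)-u(x')|\le C\,u(0)\,|x-x'|/R.
\end{equation}
Let $g$ be the Green function if $d\ge3$, and minus the potential kernel if $d=2$. Then, respectively,
\begin{equation}\label{eq:g}
g(x)=c_d|x|^{2-d}+O(|x|^{-d}),\qquad g(x)=c_2-\tfrac2\pi\log|x|+O(|x|^{-2}).
\end{equation}

\subsection{Uniform spanning tree and boundary conditions}\label{sec:UST}

Let $V$ be a finite set of vertices. Each vertex has finitely many outgoing edges, with positive weights $w(e)$ normalised to sum to $1$. Some edges are declared to be \emph{exit edges}. They form a set $\X$, which can be reached from every vertex, and all other edges end in $V$. For an open set $V$ of the plane, $V^\dl$ consists of the vertices of $G^\dl$ in $V$, and its exit edges are those not contained in $V$.

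A \emph{boundary condition} $\Gamma$ on $V$ is a finite graph obtained as follows. Add a root $\partial$, add other vertices with arbitrary weighted outgoing edges, and choose an arbitrary endpoint for each exit edge. We only require that $\partial$ can be reached from every vertex. The \emph{wired} condition sends all exit edges to $\partial$. If $D\supset V$ is a bounded open set, the wired graph $D^\dl$ of \cite{BL} is a boundary condition on $V^\dl$.

A spanning tree of $\Gamma$ is a choice of one outgoing edge at each vertex other than $\partial$, with no cycle. The UST gives it probability proportional to the product of its weights. By the matrix-tree theorem, the total weight is $\det(I-Q)$, where $Q$ is the transition matrix of the walk killed at $\partial$.

Fix a nonempty $U\subset V$. A \emph{configuration} $F$ is a choice of one outgoing edge at each vertex of $U$. Let $\nu_\Gamma(F)$ be the probability that the UST contains $F$, and write $\nu_0$ for the wired condition. If $\nu_0(F)=0$ then $\nu_\Gamma(F)=0$ for every $\Gamma$, so we only consider configurations with $\nu_0(F)>0$. The \emph{$F$-walk} follows $F$ when it is in $U$ and moves like the original walk elsewhere. It almost surely uses an exit edge. Functions on $V$ are given boundary values on $\X$, which defines harmonicity at every vertex of $V$.

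Finally, let $M$ be a substochastic matrix with $I-M$ invertible, and write $M|_S$ for its restriction to $S\times S$. Then
\begin{equation}\label{eq:jacobi}
\det\big((I-M)^{-1}|_S\big)=\frac{\det(I-M|_{S^c})}{\det(I-M)},\qquad-\log\det(I-M)=\sum_{j\ge1}\frac{\tr M^j}j.
\end{equation}
Taking $S=\{x\}$ in the first identity gives
\begin{equation}\label{eq:cramer}
\det(I-M)=\det(I-M|_{\{x\}^c})\;\P_x(\text{the chain is killed before returning to }x).
\end{equation}

\section{Upper bound on $\frac{d\nu_1}{d\nu_2}$}\label{sec:upper}

\subsection{A formula for the derivative}\label{sec:formula}

Fix $S$ with $U\subset S\subset V$. For $x\in V$ and $y\in\X$, let $A_F(x,y)$ be the probability that $y$ is the first exit edge used by the $F$-walk from $x$. Define $A(x,y)$ in the same way for the original walk. We view $A_F$ and $A$ as stochastic $S\times\X$ matrices. They do not depend on $\Gamma$.

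For $y\in\X$ and $x\in S$, let $B(y,x)$ be the probability that the walk on $\Gamma$, started from the endpoint of $y$, hits $S$ and first does so at $x$. The matrix $B$ is substochastic and does not depend on $F$. We write $\one$ for the constant column vector and set $k=\one-B\one$.

\begin{lem}\label{lem:formula}
For every $\Gamma$ and $F$,
\[
\frac{\nu_\Gamma(F)}{\nu_0(F)}=\frac{\det(I-A_FB)}{\det(I-AB)}.
\]
\end{lem}
\begin{proof}
Let $Q_F$ and $Q_F^0$ be the transition matrices of the $F$-walk on $\Gamma$ and on the wired graph. The trees of $\Gamma$ containing $F$ have total weight $\det(I-Q_F)\prod_{e\in F}w(e)$, and similarly for the wired graph. We claim that
\begin{equation}\label{eq:factor}
\det(I-Q_F)=c_\Gamma\,\det(I-Q_F^0)\,\det(I-A_FB),\qquad c_\Gamma=\frac{\det(I-Q|_{S^c})}{\det(I-Q^0|_{S^c})},
\end{equation}
where $Q,Q^0$ refer to the original walk.

If $I-Q_F$ is singular, the $F$-walk has a recurrent class. This class meets $S$, and $A_FB$ is stochastic on the intersection, so both sides vanish. Otherwise let $\mathsf g$ and $\mathsf g^0$ be the restrictions to $S$ of $(I-Q_F)^{-1}$ and $(I-Q_F^0)^{-1}$. Decomposing at the first exit edge and the next visit to $S$ gives $\mathsf g=\mathsf g^0+A_FB\,\mathsf g$. Hence $\det\mathsf g^0=\det(I-A_FB)\det\mathsf g$. The two walks agree outside $S$, so \eqref{eq:jacobi} gives \eqref{eq:factor}.

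The same argument gives \eqref{eq:factor} for the original walk. Dividing the two identities proves the lemma.
\end{proof}

In particular, if $\det(I-A_FB)\le e^t\det(I-A_{F'}B)$ for all $F,F'$ and all substochastic $B$, then $\Theta\le e^{2t}$. These determinants can be arbitrarily small, for instance with a free boundary and a single root, so they must be compared with each other.

\subsection{Thick annuli}\label{sec:thick}

Inequalities between matrices in this section are entrywise.

\begin{lem}\label{lem:perturb}
Let $A_0,A_1$ be stochastic matrices and $B$ a substochastic matrix. Suppose that, for a nonzero row vector $\mu\ge0$ and some $\varepsilon\ge0$,
\[
A_0\ge\one\mu,\qquad A_1\ge\one\mu,\qquad|A_1-A_0|\le\varepsilon\,\one\mu.
\]
Then $\det(I-A_1B)\le e^{2\varepsilon}\det(I-A_0B)$.
\end{lem}
\begin{proof}
Let $\theta=\mu\one>0$, $\dot A=A_1-A_0$, $A_t=A_0+t\dot A$ and $E_t=A_t-\one\mu$, for $t\in[0,1]$. The matrix $E_t$ is nonnegative with row sums $1-\theta$, so $N_t=(I-BE_t)^{-1}$ exists and is nonnegative. We have $(I-BE_t)\one=k+\theta B\one$. Multiplying by $\mu N_t$ gives
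\[
1-\mu N_tB\one=\theta^{-1}\mu N_tk.
\]
In particular $\mu N_tB\one\le1$. Since $BA_t$ is a rank one perturbation of $BE_t$,
\[
\det(I-A_tB)=\det(I-BE_t)\,(1-\mu N_tB\one)=\theta^{-1}\det(I-BE_t)\;\mu N_tk.
\]
We differentiate the two factors:
\begin{align*}
\Big|\frac d{dt}\log\det(I-BE_t)\Big|&=|\tr(N_tB\dot A)|\le\varepsilon\,\mu N_tB\one\le\varepsilon,\\
\Big|\frac d{dt}\,\mu N_tk\Big|&=|\mu N_tB\dot AN_tk|\le\varepsilon\,(\mu N_tB\one)\,(\mu N_tk)\le\varepsilon\,\mu N_tk.
\end{align*}
Each factor therefore grows by at most $e^\varepsilon$ between $t=0$ and $t=1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:criterion}]
Assume $\kappa<\infty$. Take $S=U$ and $\mu(y)=\min_e\eta_e(y)$, so that $\mu\le\eta_e\le\kappa\mu$ for all $e$. Decomposing the $F$-walk at its last visit to $U$ shows that each row of $A_F$ is a convex combination of the $\eta_e$. Hence $\one\mu\le A_F\le\kappa\one\mu$ for all $F$. Lemma \ref{lem:perturb} applies to any pair $A_F,A_{F'}$ with $\varepsilon=\kappa-1$.
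\end{proof}

\subsection{Thin annuli}

If $V\setminus U$ is long and thin, $\kappa$ can be exponential in the aspect ratio, and Theorem \ref{thm:criterion} then gives a doubly exponential bound. The next proposition gives a single exponential.

Let $h_y(x)$ be the probability that the walk from $x$ exits through $y$ without visiting $U$, and let $h=\sum_yh_y$. We say that $\Sigma\subset V\setminus U$ is \emph{separating} if every path from $U$ visits $\Sigma$ before using an exit edge.

\begin{prop}\label{prop:thin}
Let $\Sigma=\Sigma_1\cup\dots\cup\Sigma_n$ be separating, and suppose that each $\Sigma_i$ with $i\ge2$ meets an earlier one. Let $H\ge2$ be such that $u(x)\le Hu(x')$ whenever $x,x'$ belong to the same $\Sigma_i$ and $u\ge0$ is harmonic on $V\setminus U$. Then $\log\Theta\le CH^2n$ for an absolute constant $C$.
\end{prop}
\begin{proof}
Take $S=U\cup\Sigma$ and fix $F$ and a substochastic $B$. Replacing $B$ by $sB$ and letting $s\uparrow1$ at the end, we may assume $k>0$. Put $u_F=A_Fk$. Choose $x_1\in\Sigma_1$, and $x_i\in\Sigma_i\cap\bigcup_{j<i}\Sigma_j$ for $i\ge2$. We will show that
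\begin{equation}\label{eq:thin}
H^{-n}e^{-H^2n}\,u_F(x_1)\le\det(I-A_FB)\le2nH^{2n}\,u_F(x_1).
\end{equation}

Let us first see why this is enough. Decompose the $F$-walk from $x_1$ at its first visit to $\Sigma$ after its last visit to $U$, or at time $0$ if it never visits $U$. This shows that $u_F(x_1)$ is a convex combination of the values on $\Sigma$ of $\big(\sum_yk(y)h_y\big)/h$. This ratio does not depend on $F$, and it varies on $\Sigma$ by a factor at most $H^{2n}$. So $u_F(x_1)\le H^{2n}u_{F'}(x_1)$ for all $F,F'$, and the proposition follows from \eqref{eq:thin} and Lemma \ref{lem:formula}.

\emph{An auxiliary chain.} Let $\Pi$ be the stochastic $S\times\Sigma$ matrix of hitting distributions of $\Sigma$ for the $F$-walk, and let $A'$ consist of the rows of $A_F$ indexed by $\Sigma$. Then $A_F=\Pi A'$. Hence $\det(I-A_FB)=\det(I-M)$, where $M=A'B\Pi$ is indexed by $\Sigma$ and $(I-M)\one=u_F$. The function $u_F$ and the columns of $M$ are restrictions of nonnegative functions harmonic on $V\setminus U$.

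For $x\in\Sigma\setminus\{x_1\}$, define the parent of $x$ to be $x^\uparrow=x_i$, where $i$ is the least index with $x\in\Sigma_i$. The parent of $x_i$ is some $x_j$ with $j<i$, so iterating leads to $x_1$ in at most $n$ steps. Let $J$ be the nilpotent matrix whose only nonzero entries are $J(x,x^\uparrow)=1/H$, and set
\[
\tilde M=J+(I-J)M,\qquad\text{so that}\qquad I-\tilde M=(I-J)(I-M).
\]
Thus $\det(I-\tilde M)=\det(I-M)$. Since $x$ and $x^\uparrow$ lie in the same $\Sigma_i$, the Harnack hypothesis gives
\[
0\le(I-J)M\le M,\qquad0\le(I-\tilde M)\one=(I-J)u_F\le u_F.
\]
So $\tilde M$ is the transition matrix of a killed chain. From $x\ne x_1$ it jumps to $x^\uparrow$ with probability at least $1/H$. It is killed at $x$ with probability at most $u_F(x)\le H^nu_F(x_1)$, and at $x_1$ with probability exactly $u_F(x_1)$.

\emph{Removing the points $x_i$.} We apply \eqref{eq:cramer} to $\tilde M$, removing $x_1,\dots,x_n$ in this order and skipping repetitions.

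The first factor is the probability of being killed before returning to $x_1$. It is at least $u_F(x_1)$. From any other state, the chain reaches $x_1$ within $n$ steps with probability at least $H^{-n}$. The expected number of steps until return or killing is thus at most $1+nH^n$, and the first factor is at most $2nH^{2n}u_F(x_1)$.

Each subsequent factor lies in $[1/H,1]$, because the parent of the point being removed has already been removed.

What remains is $\det(I-M')$, where $M'$ is the restriction of $\tilde M$ to $\Sigma\setminus\{x_1,\dots,x_n\}$. The row sums of $M'$ are at most $1-1/H$. Also $M'(x,z)\le M(x,z)\le H\sum_iM(x_i,z)$. Therefore
\[
\tr(M'^j)\le(1-1/H)^{j-1}\sum_z\max_xM'(x,z)\le(1-1/H)^{j-1}Hn.
\]
By \eqref{eq:jacobi}, $e^{-H^2n}\le\det(I-M')\le1$. This proves \eqref{eq:thin}.
\end{proof}

\subsection{Planar graphs}

\begin{proof}[Proof of Theorem \ref{thm:main}]
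The restriction of the tree to $U$ is a function of its restriction to $\hat U$. It is therefore enough to bound $\Theta$ when the observed vertices are those of $\hat U$. Let $f:\{q<|z|<1\}\to V\setminus\hat U$ be conformal, with the inner circle corresponding to $\hat U$.

Suppose that $\Omega_{t,\rho}=\{t-\rho<|z|<t+\rho\}$ is contained in the domain of $f$. Choose $n\le Ct/\rho$ points $z_i$ around the circle $|z|=t$, with consecutive points joined by arcs shorter than $\rho/100$. Put $s_i=\rho|f'(z_i)|/30$. By Koebe's distortion and one-quarter theorems,
\[
f\big(\D(z_i,\rho/100)\big)\subset\D\big(f(z_i),s_i/2\big),\qquad\overline{\D(f(z_i),5s_i)}\subset f(\Omega_{t,\rho}).
\]
Let $\Sigma(t,\rho)$ be the set of vertices in the union of the discs $\D(f(z_i),s_i)$. For $\delta$ small enough, Lemma \ref{lem:harnack} shows that this set is separating, that consecutive discs share a vertex, and that the Harnack inequality holds in each disc with constant $H$. We will use finitely many pairs $(t,\rho)$, so the threshold on $\delta$ depends only on $U$, $V$ and the graphs.

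If $q\ge1/16$, take $t=(1+q)/2$ and $\rho=(1-q)/2$. Proposition \ref{prop:thin} gives $\log\Theta\le C/(1-q)$.

If $q<1/16$, we bound $\kappa$ by the usual decay of oscillations. Let $j_*=\lfloor\log_4(1/q)\rfloor-1$. For $1\le j\le j_*$, let $t_j=4^jq$, $\Sigma^j=\Sigma(t_j,t_j/2)$ and $\Omega^j=f(\Omega_{t_j,t_j/2})$. Each $\Sigma^j$ uses a bounded number of discs. Hence there is $H_0=H_0(p)$ such that the ratio of two positive harmonic functions on $\Omega^j$ varies on $\Sigma^j$ by a factor at most $H_0$. The same holds if the numerator is only nonnegative.

Fix $y\in\X$. Let $a_j$ and $b_j$ be the minimum and maximum of $h_y/h$ on $\Sigma^j$, and let $\omega_j=b_j-a_j$. By the Markov property, $a_jh\le h_y\le b_jh$ at every vertex enclosed by the curve $f(\{|z|=t_j\})$. So $b_{j+1}h-h_y$ and $h_y-a_{j+1}h$ are nonnegative and harmonic on $\Omega^j$. Dividing them by $h$ gives
\[
b_{j+1}-a_j\le H_0(b_{j+1}-b_j),\qquad b_j-a_{j+1}\le H_0(a_j-a_{j+1}).
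\]
Adding these inequalities, $\omega_j\le\beta\omega_{j+1}$ with $\beta=(H_0-1)/(H_0+1)<1$. Moreover $\omega_{j_*}\le H_0a_{j_*}\le H_0a_1$.

Finally $\eta_e(y)$ is the value of $h_y/h$ at the endpoint of $e$, so it lies in $[a_1,b_1]$. Hence $\kappa-1\le H_0\beta^{j_*-1}\le Cq^\alpha$, and Theorem \ref{thm:criterion} concludes the proof.
\end{proof}

\subsection{The lattice $\Z^d$}

\begin{proof}[Proof of Theorem \ref{thm:Zd}(i)]
Let $V=\Lambda_R$ and $\ell=R-r$, and let $L=L(d)$ be a large constant.

\emph{The case $R\le Lr$.} Let $\Sigma=\{\|x\|_\infty=r+\lceil\ell/2\rceil\}$. This set is separating, and it is connected because $d\ge2$. Each of its points is the centre of a cube of radius $\lceil\ell/2\rceil-1$ contained in $V\setminus U$. A nonnegative harmonic function on $V\setminus U$ thus takes comparable values at any two points joined in $\Sigma$ by a path of length at most $2\ell$. This follows from \eqref{eq:HZd} for large $\ell$, and from the bound $u(x)\le2d\,u(x')$ between neighbours for bounded $\ell$.

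We can cover $\Sigma$ by $n\le C(1+r/\ell)^{d-1}$ balls of radius $\ell$ for its own graph distance, each meeting an earlier one. Since $\ell\le Lr$, Proposition \ref{prop:thin} gives $\log\Theta\le C(r/\ell)^{d-1}$.

\emph{The case $R>Lr$.} Take $S=\Lambda_{\lfloor R/2\rfloor}$, and let $\Sigma$ be its outermost layer. For a local boundary condition the columns of $B$ outside $\Sigma$ vanish, so only the rows of $A_F$ and $A$ indexed by $\Sigma$ enter Lemma \ref{lem:formula}. We claim that
\begin{equation}\label{eq:claim}
|A_F(x,y)-A(x,y)|\le C(r/R)^{d-1}A(0,y),\qquad x\in\Sigma,\ y\in\X.
\end{equation}
By \eqref{eq:HZd}, $A(x,\cdot)\ge cA(0,\cdot)$ on $\Sigma$. Given \eqref{eq:claim} and $L$ large, Lemma \ref{lem:perturb} applies in both directions with $\mu=\frac c2A(0,\cdot)$. It gives $|\log(\nu_\Gamma/\nu_0)|\le C(r/R)^{d-1}$, as required.

To prove \eqref{eq:claim}, fix a large integer $a=a(d)$, with $L\ge8a$. Run the $F$-walk $X$ from $x$ up to its exit time $\zeta$ from $V$. Let $\sigma_1<\tau_1<\sigma_2<\dots$ be the successive times at which it enters $U$ and then leaves $\Lambda_{ar}$. Let $\mathcal N$ be the number of $\sigma_i$ before $\zeta$. If $u$ is harmonic on $V\setminus U$, then $u(X)$ has martingale increments outside the intervals $[\sigma_i,\tau_i]$, so
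\begin{equation}\label{eq:stop}
\E_x[u(X_\zeta)]-u(x)=\E_x\sum_{i\le\mathcal N}\big(u(X_{\tau_i})-u(X_{\sigma_i})\big).
\end{equation}

First take for $u$ the Green function of simple random walk in $V$ with pole at $0$. By \eqref{eq:g} and the maximum principle, $u-g$ is constant on $V$ up to an error $O(R^{2-d})$. Hence $u(x)\le CR^{2-d}$ on $\Sigma$, and if $a$ is large, each term of the sum in \eqref{eq:stop} is at most $-cr^{2-d}$. It follows that
\[
\E_x\mathcal N\le C(r/R)^{d-2}.
\]
Next take $u=A(\cdot,y)$. The left side of \eqref{eq:stop} is $A_F(x,y)-A(x,y)$. By \eqref{eq:HZd}, each term of the sum is at most $C(r/R)A(0,y)$ in absolute value. This proves \eqref{eq:claim}, with a constant independent of $L$.
\end{proof}

\section{Lower bound on the optimal constant}\label{sec:lower}

All the lower bounds come from configurations with a single way out. Suppose that $U$ is strongly connected, and let $e$ be an edge for which $\eta_e$ is defined. Let $F_e$ consist of $e$ and of a spanning tree of $U$ oriented towards the starting point of $e$. Then $\nu_0(F_e)>0$. Taking $S=U$, every row of $A_{F_e}$ equals $\eta_e$, since each return to $U$ brings the walk back to $e$. Hence
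\begin{equation}\label{eq:rankone}
\det(I-A_{F_e}B)=1-\eta_eB\one=\eta_ek.
\end{equation}

\subsection{General graphs}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:criterion}]
Let $e,e',y$ be such that $\eta_e(y)>0$. Let $\Gamma$ send $y$ to the root and all other exit edges to one vertex of $U$. Then $k$ is the indicator of $y$. By Lemma \ref{lem:formula} and \eqref{eq:rankone},
\[
\frac{\nu_\Gamma(F_e)\,\nu_0(F_{e'})}{\nu_\Gamma(F_{e'})\,\nu_0(F_e)}=\frac{\eta_e(y)}{\eta_{e'}(y)}.
\]
Therefore $\Theta\ge\kappa$.
\end{proof}

\subsection{The lattice $\Z^d$}

\begin{proof}[Proof of Theorem \ref{thm:Zd}(ii)]
As before, let $\ell=R-r$ and let $L=L(d)$ be large.

\emph{The case $R\ge Lr$.} We compare the wired boxes $D=\{x\in\Lambda_n:x_1\le R\}$ and $-D$, with $n$ large. For an edge $e$ leaving $U$, let $\Es(e)$ be the probability that the walk from the endpoint of $e$ leaves $D$ before hitting $U$. By \eqref{eq:cramer}, applied at the starting point of $e$, the trees of $D$ containing $F_e$ have total weight
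\[
(2d)^{-|U|}\det(I-Q|_{D\setminus U})\Es(e).
\]
By symmetry, $\nu_D(F_e)/\nu_{-D}(F_e)=\Es(e)/\Es(-e)$, where $-e$ is the image of $e$ under $x\mapsto-x$. Let $1+\varepsilon$ be the maximum of this ratio over $e$. We must show that $\varepsilon\ge c(r/R)^{d-1}$.

For $z\in U$, let $m(z)=\frac1{2d}\sum_e\Es(e)$, the sum being over the edges that leave $U$ from $z$. Then $|m(z)-m(-z)|\le\varepsilon m(z)$. Let $g_D$ be the Green function of $D$. The last exit decomposition gives $\sum_zg_D(x,z)m(z)=1$ for all $x\in U$, so
\begin{equation}\label{eq:dipole}
\sum_{z\in U}m(z)\sum_{x\in U}\sgn(x_1)\,g_D(x,z)=0.
\end{equation}
As $n\to\infty$, $g_D(x,z)\to g(x-z)-g(x-z^*)$, where $z^*$ is the mirror image of $z$ in the hyperplane $\{x_1=R+1\}$. Put
\[
\phi(z)=\frac1{|U|}\sum_{x\in U}\sgn(x_1)\,g(x-z).
\]
The function $\phi$ is odd. By \eqref{eq:g}, $|\phi|\le Cr^{2-d}$ on $U$; for $d=2$, first add the constant $\frac2\pi\log r$ to $g$, which does not change $\phi$. Pairing each $x$ with its mirror image in $\{x_1=0\}$, \eqref{eq:g} also gives $\phi(z^*)\ge crR^{1-d}$ for $z\in U$, provided $L$ is large. For $n$ large, \eqref{eq:dipole} therefore yields
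\[
\tfrac c2\,rR^{1-d}\sum_zm(z)\le\sum_zm(z)\phi(z)=\tfrac12\sum_z\big(m(z)-m(-z)\big)\phi(z)\le C\varepsilon r^{2-d}\sum_zm(z).
\]
This is the required bound on $\varepsilon$.

\emph{The case $\ell\le r/L$.} We compare $V=\Lambda_R$ with the wired box $\Gamma=\Lambda_{R+\ell+1}$, taking $S=U$. Gambler's ruin in one coordinate gives $k\ge1/2$. By Lemma \ref{lem:formula}, \eqref{eq:rankone} and \eqref{eq:jacobi},
\[
\log\frac{\nu_\Gamma(F_e)}{\nu_0(F_e)}\ge\tr(AB)-\log2.
\]

Choose at least $c(r/\ell)^{d-1}$ points $z_i$ on the face $\{x_1=r\}$ of $U$, at sup-distance more than $2\ell$ from each other and from the other faces. Let $P_i$ be the set of points of this face within sup-distance $\ell$ of $z_i$. Let $y_i$ be the exit edge ending at $z_i+(\ell+1,0,\dots,0)$. Let $Y_i$ be the set of exit edges ending within sup-distance $2\ell$ of that point.

The walk leaves a cube centred at its starting point through each face with probability $1/(2d)$. Using cubes of radius $\ell$, this gives
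\[
A(x,Y_i)\ge\frac1{2d}\quad\text{for }x\in P_i,\qquad B(y_i,P_i)\ge\frac1{2d}.
\]
The endpoint of each $y\in Y_i$ is the centre of a cube of radius $\ell$ contained in $\Lambda_{R+\ell+1}\setminus U$. The Harnack inequality therefore gives $B(y,x)\ge cB(y_i,x)$ for all $x\in U$. Thus $\sum_{x\in P_i}(AB)(x,x)\ge c$ for each $i$, and $\tr(AB)\ge c(r/\ell)^{d-1}$. This is enough if $L$ is large.

\emph{The remaining case.} If $\ell>r/L$ and $R<Lr$, use the boxes of the first case with $R$ replaced by $Lr$. They contain $\Lambda_R$ and give a positive constant as lower bound, while $(r/\ell)^{d-1}\le L^{d-1}$.
\end{proof}

\section{Extensions and generalisations}\label{sec:extensions}

\subsection{Sampling several regions}

Allowing arbitrary boundary conditions gives the following at no extra cost. For trees, it removes the exceptional set from the comparison with a product measure in \cite[Section 5.3]{BL}.

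\begin{corollary}\label{cor:mixing}
Consider the UST of a finite graph. Let $V_1,\dots,V_n$ be disjoint sets of vertices not containing the root, let $U_i\subset V_i$, and put $\Theta_*=\prod_i\Theta(U_i,V_i)$. For $i\ge1$ let $\mathcal A_i$ be an event depending on the restriction of the tree to $U_i$. Let $\mathcal A_0$ depend on its restriction to the complement of $\bigcup_iV_i$. Then
\[
\Theta_*^{-1}\prod_{i=0}^n\P(\mathcal A_i)\le\P\Big(\bigcap_{i=0}^n\mathcal A_i\Big)\le\Theta_*\prod_{i=0}^n\P(\mathcal A_i).
\]
\end{corollary}
\begin{proof}
Conditioning on the restriction of the tree to the complement of $V_i$ amounts to deleting all other edges that start there. This produces a boundary condition on $V_i$. So the conditional probability of $\mathcal A_i$ is within a factor $\Theta(U_i,V_i)$ of $\P(\mathcal A_i)$. Apply this for each $i$ in turn.
\end{proof}

On $\Z^d$, the boundary conditions in this proof are local, so Theorem \ref{thm:Zd} can be used. Passing to the infinite volume limit, the uniform spanning forest satisfies
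\[
\Big|\log\frac{\P(\mathcal A\cap\mathcal B)}{\P(\mathcal A)\P(\mathcal B)}\Big|\le C\Big(\frac r{R-r}\Big)^{d-1}
\]
for all events of positive probability depending respectively on the edges inside $\Lambda_r$ and outside $\Lambda_R$. Inequalities of the form $\nu_1\le C\nu_2$ also pass to weak limits. So any continuum limits of the restricted trees satisfy the bound of Theorem \ref{thm:main}.

\subsection{The exact constant for unoriented trees}

In this subsection, $U$ and $V$ are Jordan domains with smooth boundaries, with $\overline U\subset V$ and $\Omega=V\setminus\overline U$. Let $U^\dl$ and $V^\dl$ be the subgraphs of $\delta\Z^2$ induced on $U$ and $V$. Let $\Omega^\dl$ be the graph formed by the edges of $V^\dl$ that are not in $U^\dl$. For $\delta$ small, these graphs are connected. Let $\partial_\inn$ be the set of vertices of $U^\dl$ with a lattice neighbour outside $U$, and $\partial_\out$ the set of vertices of $V^\dl$ with a lattice neighbour outside $V$.

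A \emph{reversible} boundary condition is obtained by gluing a finite electrical network to $\partial_\out$, identifications of vertices being allowed. The free condition glues nothing, and the wired condition identifies all of $\partial_\out$. We observe the unoriented edges of the UST in $U^\dl$. Define $\bar\Theta^\dl$ by \eqref{eq:Theta} for these observations and boundary conditions.

\begin{thm}\label{thm:exact}
The constant $\bar\Theta^\dl$ is attained by the free and wired conditions, and
\[
\lim_{\delta\to0}\bar\Theta^\dl=\prod_{n\ge1}\Big(\frac{1+q^{2n}}{1-q^{2n}}\Big)^4,\qquad q=q(U,V).
\]
\end{thm}

The logarithm of the limit is equivalent to $8q^2$ as $q\to0$, and to $\pi^2/(2(1-q))$ as $q\to1$.

\begin{proof}
\emph{Step 1: the extremal conditions.} We work with quadratic forms on the space of functions $\varphi:\partial_\out\to\R$ that vanish at a fixed vertex, and inequalities are now inequalities between forms. A possible observation $F$ is a forest of $U^\dl$ whose components all meet $\partial_\inn$. It induces a partition of $\partial_\inn$. Let $X_F(\varphi)$ be the least Dirichlet energy on $\Omega^\dl$ of an extension of $\varphi$ that is constant on each block. Let $Y(\varphi)\ge0$ be the least energy of an extension to the glued network.

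By the matrix-tree theorem and Schur complementation, the probability of $F$ has the form
\[
c(F)\,c'(Y)\det(X_F+Y).
\]
Identifications are limits of large conductances, and the wired condition is the limit $Y\to\infty$. We have $0<X_0\le X_F\le X_1$, where $X_0$ corresponds to the partition into singletons and $X_1$ to a single block. Both partitions occur. Comparing them under the free and wired conditions gives $\bar\Theta^\dl\ge\det X_1/\det X_0$.

For the converse, let $X,X'$ lie between $X_0$ and $X_1$. Choose a basis in which $X'=I$ and $X=\diag(\lambda_i)$. Let $X^+=\diag(\lambda_i\vee1)$ and $X^-=\diag(\lambda_i\wedge1)$. If $Z\ge Z'>0$ and $Y\ge0$, then $\det(Z+Y)/\det(Z'+Y)\le\det Z/\det Z'$. Applying this to $X^+\ge I$ and to $I\ge X^-$ gives
\[
\det X^-\le\frac{\det(X+Y)}{\det(X'+Y)}\le\det X^+\qquad\text{for all }Y\ge0.
\]
Factor $\det X_1$ as its principal minor on $\{i:\lambda_i>1\}$ times the determinant of the Schur complement. Both factors are monotone in the form. Using $X_1\ge X$ for the first and $X_1\ge X'$ for the second, we get $\det X_1\ge\det X^+$. In the same way, starting from $\{i:\lambda_i\le1\}$, we get $\det X_0\le\det X^-$. Hence $\bar\Theta^\dl=\det X_1/\det X_0$.

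\emph{Step 2: principal angles.} Let $\cH^\dl$ be the space of functions on $\Omega^\dl$ modulo constants, with the Dirichlet norm. Let $\cH^\dl_\inn$ and $\cH^\dl_\out$ be the subspaces of functions constant on $\partial_\inn$ and on $\partial_\out$. Let $P^\dl_\inn,P^\dl_\out$ be the orthogonal projections onto their orthogonal complements in $\cH^\dl$.

A linear form in $\varphi$ is represented by a unique $u$ in the range of $P^\dl_\out$. The dual forms $X_0^{-1}$ and $X_1^{-1}$ take on it the values $\|u\|^2$ and $\|u\|^2-\|P^\dl_\inn u\|^2$. Therefore
\begin{equation}\label{eq:angles}
\bar\Theta^\dl=\prod_j\big(1-(s_j^\dl)^2\big)^{-1},
\end{equation}
where $s_1^\dl\ge s_2^\dl\ge\dots$ are the singular values of $T^\dl=P^\dl_\inn P^\dl_\out$.

Define $\cH,\cH_\inn,\cH_\out$ and $T=P_\inn P_\out$ in the same way from $H^1(\Omega)$. By conformal invariance we can compute on the cylinder $[0,m]\times\R/2\pi\Z$, with $m=\log(1/q)$. The ranges of $P_\out$ and $P_\inn$ are spanned respectively by
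\[
\cosh(nt)e^{in\vartheta}\quad\text{and}\quad\cosh(n(m-t))e^{in\vartheta},\qquad n\in\Z\setminus\{0\}.
\]
Different modes are orthogonal, and the cosine of the angle in mode $n$ is $1/\cosh(nm)$. The continuum version of \eqref{eq:angles} thus equals $\prod_{n\ne0}\coth^2(nm)$, which is the announced product.

\emph{Step 3: convergence.} Identify a discrete function with its field of difference quotients, taken constant on lattice squares and zero on missing edges. This embeds $\cH^\dl$ isometrically in $L^2(\R^2,\R^2)$, and the gradient does the same for $\cH$.

Weak limits of elements of $\cH^\dl$ lie in $\cH$. The same is true for the two subspaces, because their elements extend by a constant across the corresponding boundary at no cost in energy. Conversely, functions that are smooth on $\overline\Omega$, and constant near the relevant boundary if required, are dense in each continuum space. They are strong limits of their discretisations. These two properties imply that the orthogonal projections converge strongly, so $T^\dl\to T$ strongly.

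Let $\chi$ be a smooth function equal to $1$ near $\partial U$ and to $0$ near $\partial V$. Let $\Omega'$ be a compact annulus in $\Omega$ whose interior contains the support of $\nabla\chi$. Let $u$ be in the range of $P^\dl_\out$, normalised to vanish at a vertex of $\Omega'$. The function $(1-\chi)u$ lies in $\cH^\dl_\inn$, and $u$ is orthogonal to $\chi^2u\in\cH^\dl_\out$. Hence, summing over edges,
\begin{equation}\label{eq:cacc}
\|P^\dl_\inn u\|^2\le\|\chi u\|^2=\sum_{xx'}u(x)u(x')\big(\chi(x)-\chi(x')\big)^2\le C\max_{\Omega'}u^2.
\end{equation}
The function $u$ is harmonic away from $\partial_\out$. By the interior estimates for discrete harmonic functions, $u$ and its difference quotients of order one and two are bounded near $\Omega'$ by $C\|u\|$.

This has two consequences. First, if $\xi^\dl$ is bounded and tends weakly to $0$, then so does $u=P^\dl_\out\xi^\dl$. Thus $u\to0$ uniformly on $\Omega'$, and $T^\dl\xi^\dl\to0$ by \eqref{eq:cacc}. Together with strong convergence and the compactness of $T$, this gives $T^\dl\to T$ in operator norm. So each $s_j^\dl$ converges to the corresponding singular value of $T$.

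Second, impose that $u$ and its first differences vanish on a $j^{-1/2}$-net of the vertices of $\Omega'$. These are $O(j)$ linear conditions, and by Taylor's formula they force $\max_{\Omega'}|u|\le C\|u\|/j$. By \eqref{eq:cacc} and the min-max principle, $s_j^\dl\le C/j$ uniformly in $\delta$. Since $\|T\|<1$, dominated convergence applies to the logarithm of \eqref{eq:angles}.
\end{proof}

\subsection{Dimer configurations}

A Temperleyan dimer configuration records the orientation of the dual tree as well as that of the primal one. The dual orientation in $U$ is not determined by the restriction of the primal tree to $U$, and this is enough to destroy the uniform bound.

We use the following theorem of Kenyon \cite{Ken}, see also \cite{BLR}. For Temperleyan approximations of a smooth Jordan domain on the square lattice, the centred height function, tested against a smooth function, converges in law to a fixed multiple of the Dirichlet Gaussian free field tested against that function.

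\begin{prop}\label{prop:dimer}
Let $U\subsetneq D_1\subsetneq D_2$ be discs centred at $0$. Let $\nu_1,\nu_2$ be the laws of the restrictions to $U$ of the Temperleyan dimer models on the square lattice in $D_1,D_2$. There is $c>0$ such that, for $\epsilon$ small, any constant for which \eqref{eq:BL} holds for all small $\delta$ satisfies $C(\epsilon)\ge\epsilon^{-c}$.
\end{prop}
\begin{proof}
Let $\phi(z)=\psi(|z|)\operatorname{Re}z$ be smooth and compactly supported in $U$, with $\psi\ge0$ not identically zero. Let $Z$ be the height function tested against $\phi$. By symmetry the lattice sum of $\phi$ vanishes, so $Z$ only involves height differences and is a function of the dimers in $U$. In the disc of radius $R$, its limiting variance is a fixed multiple of
\[
\iint\phi(z)\phi(z')\log\frac{|R^2-z\overline{z'}|}{R\,|z-z'|}\,dz\,dz'=\text{const}-R^{-2}\Big|\int z\phi(z)\,dz\Big|^2.
\]
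So the limiting variances in $D_1$ and $D_2$ satisfy $\sigma_1^2<\sigma_2^2$.

Let $\Psi(x)$ be the probability that a standard Gaussian exceeds $x$ in absolute value, and let $\mathcal A=\{|Z-\nu_1(Z)|>t\}$. As $\delta\to0$, we have $\nu_1(\mathcal A)\to\Psi(t/\sigma_1)$. Also $\liminf\nu_2(\mathcal A)\ge\Psi(t/\sigma_2)$ whatever the means are, because a Gaussian law gives most mass to the centred interval of a given length. On the other hand, \eqref{eq:BL} implies $\nu_2(\mathcal A)\le C(\epsilon)\nu_1(\mathcal A)+\epsilon$. Choosing $t$ with $\Psi(t/\sigma_2)=2\epsilon$ gives
\[
C(\epsilon)\ge\frac{\epsilon}{\Psi(t/\sigma_1)}=\epsilon^{1-\sigma_2^2/\sigma_1^2+o(1)}.\qedhere
\]
\end{proof}

\end{document}
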